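\documentclass[prd,preprint,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A lower bound on gravitational waves from cosmic strings formed in a first-order phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first-order phase transition that breaks a local $U(1)$ symmetry leaves cosmic strings, whose gravitational waves can be observable when those of the transition are not. The temperatures probed in this way have so far been inferred from dimensional estimates or from individual models. We derive lower bounds on the string tension $\mu$ in terms of the nucleation temperature $T_n$. They hold at one loop for an arbitrary zero-temperature potential and any amount of supercooling, provided that thermal masses do not decrease with the Higgs field. Every strong transition ($v_c\ge T_c$) with gauge coupling $g\le1$ has $\mu\ge2.23\,T_n^2$. A second bound covers weak transitions and is saturated at weak coupling, and a third grows with the strength $\alpha$. For stable Nambu--Goto strings, LISA therefore tests all strong transitions with $g\le 1$ and $T_n\ge3.8\times10^{10}$~GeV ($7.0\times10^{11}$~GeV with astrophysical foregrounds), and pulsar timing excludes them above $1.2\times10^{14}$~GeV. For supercooled transitions the thresholds fall as $\alpha^{-1/4}$.
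\end{abstract}

\maketitle
\tableofcontents
\newpage

\section{Introduction}

Gravitational waves (GWs) are now observed by ground-based interferometers~\cite{LIGO}, and pulsar timing arrays (PTAs) have found evidence for a stochastic gravitational wave background (SGWB)~\cite{NG15}. Such a background can carry information about energies far above those of colliders~\cite{CapriniFigueroa}. A first-order phase transition (FOPT) that breaks a local $U(1)$ symmetry contributes to it twice. The bubbles produce a peak, and the cosmic strings left behind~\cite{Kibble,VS} produce a broad plateau.

Zhou and Bian~\cite{ZhouBian} proposed to use the plateau to search for transitions whose peak lies at too high a frequency. For the Abelian Higgs model they quoted an accessible range $10^8~{\rm GeV}\lesssim T_n\lesssim10^{11}$~GeV. It rests on the estimate~\cite{GSS}
\begin{equation}\label{eq:est}
G\mu\approx10^{-15}\left(\frac{T_n}{10^{11}~{\rm GeV}}\right)^2,\qquad\text{that is,}\qquad \mu\approx15\,T_n^2\;.
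\end{equation}

The step from $\mu$ to the data has since become precise. The spectrum is known analytically~\cite{SchmitzSchroeder}, PTAs limit the tension~\cite{NGnew}, and LISA forecasts include the main astrophysical foregrounds~\cite{LISA1,LISA2}. The step from the transition to $\mu$ has been taken model by model. Tensions have been computed for flat directions~\cite{Yung,Cui} and for the Coleman--Weinberg potential~\cite{Eto}, and Ref.~\cite{deGiorgi} scans $\mu$ and $T_n$ together in an $SU(2)\times U(1)$ model. Closest to our aim, Ref.~\cite{Brandenberger} observed that strings from thermal inflation are heavier at fixed transition temperature, which tightens the limit on that temperature. Other studies treat a supercooled transition acting on an existing network~\cite{Ferrer} and global strings formed by bubble collisions~\cite{Jia}.

These results do not say which transitions a null search would exclude in general. That requires a lower bound on $\mu/T_n^2$, and Eq.~\eqref{eq:est} is not one: we will see that it can be too large by a factor of four or too small by a factor of several hundred. In this work we derive three such bounds, Eqs.~\eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III}. To evaluate them we bracket the Nielsen--Olesen tension in closed form for every ratio of the couplings, extending Bogomolny's result at critical coupling~\cite{Bogomolny}. To our knowledge the bounds and the bracket are new.

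Section~\ref{sec:model} defines the class of models and bounds the thermal potential. Section~\ref{sec:tension} derives the bounds on the tension. Their consequences for GWs are given in Section~\ref{sec:gw}, and we conclude in Section~\ref{sec:con}.

\section{The phase transition model}
\label{sec:model}

We consider a $U(1)'$ gauge field with coupling $g$ and a Higgs field $S=s\,e^{i\theta}/\sqrt2$ of unit charge,
\begin{equation}
{\cal L}=|D_\mu S|^2-\frac14F'_{\mu\nu}F'^{\mu\nu}-V(s)\;.
\end{equation}
Here $V$ is the zero-temperature effective potential, including the loops of any other fields. As in Ref.~\cite{Eto}, loop corrections to the derivative terms are neglected. The shape of $V$ is arbitrary. We normalize it by $V\ge0$ and $V(v_s)=0$, and write $\Delta V=V(0)>0$. The minimal model of Ref.~\cite{ZhouBian} has the tree-level potential $\lambda_S(s^2-v_s^2)^2/8$.

At finite temperature the potential is~\cite{Quiros}
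\begin{equation}
V_{\rm eff}(s,T)=V(s)+U(s,T)\;,\qquad U(0,T)=0\;.
\end{equation}
We single out a set of bosonic degrees of freedom with thermal masses $m_i^2=M_i^2(T)+y_i^2s^2$, where $M_i^2\ge0$ includes the Debye mass, and write
\begin{equation}\label{eq:U}
U=\frac{T^4}{2\pi^2}\sum_i\left[J_B\!\left(\frac{m_i^2}{T^2}\right)-J_B\!\left(\frac{M_i^2}{T^2}\right)\right]+U_{\rm rest}\;,\qquad
J_B(z^2)=-\sum_{l=1}^\infty\frac{z^2}{l^2}K_2(lz)\;.
\end{equation}
Our assumption on the rest of the plasma is
\begin{equation}\label{eq:assume}
\partial_sU_{\rm rest}\ge0\;.
\end{equation}
At one loop this holds for any number of bosons and fermions whose squared thermal masses are non-negative and do not decrease with $s$. The chosen bosons enter through
\begin{equation}
y=\max_i y_i\;,\qquad c=\frac1{12}\sum_iy_i^2\,e^{-M_i/T}\;.
\end{equation}
The two transverse polarizations of the gauge boson have $M_i=0$ and $y_i=g$. In every model we may therefore take
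\begin{equation}\label{eq:min}
y=g\;,\qquad c=g^2/6\;.
\end{equation}

At the critical temperature $T_c$ of a FOPT, $s=0$ and $s=v_c>0$ are degenerate global minima of $V_{\rm eff}$. Bubbles nucleate at some $T_n\le T_c$, and we will not need the bounce action. We measure the strength by the released vacuum energy,
\begin{equation}\label{eq:alpha}
\alpha=\frac{V(0)-V(v_n)}{\rho_R}\le\frac{\Delta V}{\rho_R}\;,\qquad\rho_R=\frac{\pi^2}{30}g_*T_n^4\;,
\end{equation}
where $v_n$ is the broken minimum at $T_n$.

The high-temperature expansion fails for strong transitions, so we need a bound on $U$ that is valid for all masses. Boson $i$ contributes $y_i^2T^2h(m_i/T)/4\pi^2$ to $\partial U/\partial s^2$, where
\begin{equation}
h(z)=\sum_{l=1}^\infty\frac zlK_1(lz)\;,\qquad h(0)=\frac{\pi^2}6\;,\qquad h'(z)=-z\sum_{l=1}^\infty K_0(lz)\;.
\end{equation}
This function satisfies
\begin{equation}\label{eq:h}
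h(z)\ge\frac{\pi^2}{6}e^{-z}\qquad\text{for all }z\ge0\;.
\end{equation}
For $z\ge1.1$ the term $l=1$ suffices. Indeed, $ze^zK_1(z)$ has derivative $ze^z(K_1-K_0)>0$, and at $z=1.1$ it equals $1.68>\pi^2/6$. For $z\le1.1$ we use the summation formula~\cite{GR}
\begin{equation}
\sum_{l=1}^\infty K_0(lz)=\frac{\pi}{2z}+\frac12\left(\gamma_E+\ln\frac z{4\pi}\right)+\pi\sum_{n=1}^\infty\left[\frac1{\sqrt{z^2+4\pi^2n^2}}-\frac1{2\pi n}\right].
\end{equation}
The last sum is negative. Dropping it and integrating $h'$ gives
\begin{equation}
h(z)\ge\frac{\pi^2}6-\frac{\pi z}2+\frac{z^2}4\left(\ln\frac{4\pi}z+\frac12-\gamma_E\right).
\end{equation}
With $-\ln z\ge1-z$ and $e^{-z}\le1-z+z^2/2-z^3/6+z^4/24$, we find
\begin{equation}
h(z)-\frac{\pi^2}6e^{-z}\ge z\left(0.074+0.040z+0.024z^2-0.069z^3\right).
\end{equation}
The cubic has a single positive root and is positive at both $z=0$ and $z=1.1$. This proves Eq.~\eqref{eq:h}.

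Since $m_i\le M_i+ys$, Eqs.~\eqref{eq:assume} and \eqref{eq:h} give the first of the following inequalities, and integrating it gives the second:
\begin{equation}\label{eq:Ubound}
\frac{\partial U}{\partial s^2}\ge\frac{cT^2}2e^{-z}\;,\qquad
U\ge\frac{cT^4}{y^2}\left[1-(1+z)e^{-z}\right],\qquad z=\frac{ys}T\;.
\end{equation}

\section{The string tension}
\label{sec:tension}

The observable GWs are emitted long after the transition, so the relevant tension is the one at $T=0$. As usual, it is the energy per unit length of the static, axially symmetric string~\cite{NO},
\begin{equation}\label{eq:mu}
\mu=\pi\int_0^\infty dr\left[rs'^2+\frac{s^2a^2}r+\frac{a'^2}{g^2r}+2rV(s)\right].
\end{equation}
Here $s(0)=0$ and $s(\infty)=v_s$. The gauge profile runs from $a(0)=n$, the winding number, to $a(\infty)=0$.

For a quartic potential $\lambda(w^2-s^2)^2/8$ and $n=1$, we set $s=wf$ and measure $r$ in units of $1/gw$. The tension is then $\pi w^2\B(\eta)$, with $\eta=\lambda/g^2$ and
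\begin{equation}\label{eq:B}
\B(\eta)=\min_{f,a}\int_0^\infty dr\left[rf'^2+\frac{f^2a^2}r+\frac{a'^2}r+\frac\eta4r(1-f^2)^2\right].
\end{equation}
The function $\B$ is increasing, and $\B(1)=1$~\cite{Bogomolny}.

A general potential can be compared with a quartic one. For any $w,\lambda>0$ and any $n\neq0$,
\begin{equation}\label{eq:comp}
V(s)\ge\frac\lambda8(w^2-s^2)^2\ \ \text{for }0\le s\le w
\quad\Longrightarrow\quad\mu\ge\pi w^2\B(\lambda/g^2)\;.
\end{equation}
To see this, note that the hypothesis forces $w\le v_s$. In Eq.~\eqref{eq:mu}, replace $s$ by $\min(s,w)$, $a$ by $a/n$, and $V$ by the quartic potential. None of the four terms increases, and the new profiles are admissible in Eq.~\eqref{eq:B}.

\subsection{Bounds on the Nielsen--Olesen tension}

For each $\eta>0$ the minimum in Eq.~\eqref{eq:B} is attained by smooth profiles, with $f$ increasing from 0 to 1 and $a$ decreasing from 1 to 0. They behave as $f=O(r)$ and $1-a=O(r^2)$ at the origin, and approach their limits exponentially~\cite{Plohr,BergerChen,GustafsonSigal}. They solve
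\begin{equation}\label{eq:eom}
(rf')'=\frac{fa^2}r-\frac\eta2rf(1-f^2)\;,\qquad a''-\frac{a'}r=f^2a\;.
\end{equation}
The magnetic energy $b$ can be written in four ways,
\begin{equation}\label{eq:b}
b\equiv\int\frac{a'^2}r\,dr=\frac\eta4\int r(1-f^2)^2dr=\eta\frac{d\B}{d\eta}=\int ff'a^2\,dr\;.
\end{equation}
The first equality is Derrick's relation~\cite{Derrick} (see Ref.~\cite{Virial} for related identities). The second holds for almost every $\eta$, because $\B$ is a minimum of functions linear in $\eta$. For the same reason $\B$ is concave, and so equals the integral of its derivative. The third follows on multiplying the gauge equation by $a'$ and integrating by parts.

We now bound $b$ from both sides. Let $P(r)=\int_0^rfa^2\,dr'/r'$ and $p=P(\infty)$. The scalar equation gives $rf'\le P$, and hence
\begin{equation}\label{eq:bp}
b=\int(rf')\,P'\,dr\le\int PP'\,dr=\frac{p^2}2\;.
\end{equation}
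Multiplying the scalar equation by $1-f$ and integrating gives
\begin{equation}
\int\left(rf'^2+\frac{f^2a^2}r\right)dr=p-\frac\eta2\int r(1-f^2)^2\frac f{1+f}\,dr\ge p-b\;,
\end{equation}
since $f/(1+f)\le1/2$. The left-hand side is $\B-2b$, so $\B\ge p+b\ge\sqrt{2b}+b$.

For the other direction, $d(f^2)$ is a probability measure and $2b=\int a^2\,d(f^2)$. Applying the Cauchy--Schwarz inequality twice, with an integration by parts in between, we get
\begin{equation}
\sqrt{2b}\ge\int a\,d(f^2)=1-\int(-a')(1-f^2)\,dr\ge1-\sqrt{b}\,\sqrt{4b/\eta}\;.
\end{equation}
In terms of $u=\sqrt{2b}$, we have shown that
\begin{equation}\label{eq:diff}
\frac{d\B}{d\ln\eta}=\frac{u^2}2\;,\qquad u+\frac{u^2}2\le\B\;,\qquad u+\frac{u^2}{\sqrt\eta}\ge1\;.
\end{equation}
As a check, at $\eta=1$ these give $0.19\le b\le0.27$, and the known value is $0.208$~\cite{Ohashi}.

Both inequalities can be integrated from $\B(1)=1$. Define $\Lambda>0$ by $\B=1/\Lambda+1/(2\Lambda^2)$, so that $\Lambda=\Lambda_0\equiv(1+\sqrt3)/2$ at $\eta=1$. The first inequality says $u\le1/\Lambda$, which is equivalent to $d(\Lambda+\ln\Lambda)/d\ln\eta\ge-1/2$. The case of equality is
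\begin{equation}\label{eq:B1}
\B_1(\eta)=\frac1{\Lambda_\eta}+\frac1{2\Lambda_\eta^2}\;,\qquad
\Lambda_\eta+\ln\Lambda_\eta=\Lambda_0+\ln\Lambda_0+\frac12\ln\frac1\eta\;,
\end{equation}
with $\Lambda_0+\ln\Lambda_0=1.6779$. The second inequality says $u\ge u_\eta$, where $u_\eta\in(0,1)$ solves $\sqrt\eta=u_\eta^2/(1-u_\eta)$. Using $d\ln\eta=[4/u_\eta+2/(1-u_\eta)]\,du_\eta$, the case of equality is
\begin{equation}\label{eq:B2}
\B_2(\eta)=1+\left[\frac{u^2}2-u-\ln(1-u)\right]_{u=(\sqrt5-1)/2}^{u=u_\eta}\;.
\end{equation}
We conclude that
\begin{equation}\label{eq:bracket}
\B_1\le\B\le\B_2\quad(\eta\le1)\;,\qquad\B_2\le\B\le\B_1\quad(\eta\ge1)\;.
\end{equation}
For $\eta=0.1$, $2/3$ and $4$, the intervals are $[0.592,0.685]$, $[0.900,0.927]$ and $[1.317,1.516]$. The lower bounds reproduce both known limits, $\B\simeq2/\ln(1/\eta)$ for $\eta\to0$~\cite{Yung} and $\B\simeq\frac12\ln\eta$ for $\eta\to\infty$~\cite{Abrikosov}.

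\subsection{Strong transitions}

The coexistence of the two phases at $T_c$ constrains $V$ point by point. From $V_{\rm eff}(s,T_c)\ge V_{\rm eff}(v_c,T_c)$ and $V(v_c)\ge0$, we have
\begin{equation}
V(s)\ge U(v_c,T_c)-U(s,T_c)\;.
\end{equation}
Choose any $0<\zeta\le v_c/T_c$ and set $w=\zeta T_c$. For $s\le w$, Eq.~\eqref{eq:Ubound} gives
\begin{equation}
V(s)\ge U(w,T_c)-U(s,T_c)\ge\frac{cT_c^2}2e^{-y\zeta}(w^2-s^2)\ge\frac{c\,e^{-y\zeta}}{2\zeta^2}(w^2-s^2)^2\;.
\end{equation}
The comparison \eqref{eq:comp} now yields our first bound,
\begin{equation}\label{eq:I}
\boxed{\;\mu\ge\pi\zeta^2\,\B\!\left(\frac{4c\,e^{-y\zeta}}{g^2\zeta^2}\right)T_c^2\qquad\text{for every }0<\zeta\le\frac{v_c}{T_c}\;.}
\end{equation}
No parameter of $V$ appears in it. With Eq.~\eqref{eq:min} the argument of $\B$ is $2e^{-g\zeta}/3\zeta^2$. Since $\B_1(2/3e)=0.712$, we obtain
\begin{equation}\label{eq:strong}
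\mu\ge2.23\,T_c^2\ge2.23\,T_n^2\qquad\text{whenever }v_c\ge T_c\text{ and }g\le1\;.
\end{equation}

To see how much is lost in Eq.~\eqref{eq:I}, take $g\to0$ with only the three gauge polarizations in $U$. Then $U=g^2T^2s^2/8$ and $c=g^2/4$, and the bound for $\zeta=1$ is $\mu\ge\pi T_c^2$. Consider a potential equal to $g^2w^2(w^2-s^2)/8$ up to its minimum at $s=w$. It makes $V_{\rm eff}$ flat on $[0,w]$ at $T=w$, so it is a limit of potentials with a FOPT and $v_c=T_c=w$.

As a trial profile we use the $\eta=1$ string, stretched by a factor $L$. The Bogomolny equation $-a'/r=(1-f^2)/2$ gives $\int r(1-f^2)\,dr=2$. The trial energy is thus $\pi w^2(1-2b+b/L^2+L^2/2)$, whose minimum over $L$ is $\pi w^2(1+u-u^2)\le5\pi w^2/4$. In this limit Eq.~\eqref{eq:I} cannot be improved by more than $25\%$.

\subsection{Weak and supercooled transitions}

Equation~\eqref{eq:I} loses its force when $v_c\ll T_c$, and it does not involve $\alpha$. For these cases we attach one number to the potential,
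\begin{equation}\label{eq:lamV}
\lambda_V=\sup\left\{\frac{V'(s)^2}{2s^2V(s)}\;:\;0<s<v_s,\ V'(s)<0\right\},
\end{equation}
and let $\lambda$ be any finite number with $\lambda\ge\lambda_V$. With $x=s^2$, this means $V_x^2\le\lambda V/2$ wherever $V_x<0$.

For a quartic potential $\lambda_V$ is the quartic coupling. The choice $\lambda=\lambda_S$ remains allowed when the gauge loop is added in the scheme of Ref.~\cite{ZhouBian}. In that case $V_{xx}=\lambda_S/4+(3g^4/32\pi^2)\ln(x/v_s^2)\le\lambda_S/4$ for $x\le v_s^2$. If $V_x(x)<0$, the slope therefore stays negative up to $x+\delta$ with $\delta=4|V_x|/\lambda_S$, and $0\le V(x+\delta)\le V(x)-2V_x^2/\lambda_S$.

By the definition of $\lambda$, we have $d\sqrt V/dx\ge-\sqrt{\lambda/8}$. Integrating from the origin shows that the hypothesis of Eq.~\eqref{eq:comp} holds with $w^2=\sqrt{8\Delta V/\lambda}$. Hence
\begin{equation}\label{eq:muDV}
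\mu\ge\pi\,\B(\lambda/g^2)\sqrt{8\Delta V/\lambda}\;,
\end{equation}
with equality for the unit string in a quartic potential with coupling $\lambda$. For $\lambda=g^2$ this reads $\mu\ge2\pi\sqrt{2\Delta V}/g$. That special case is familiar from type-I superconductors, where the right-hand side is the energy per flux quantum of a large flux tube~\cite{Bolognesi}.

It remains to bound $\Delta V$ by the temperature. At $T\le T_c$ the broken minimum lies below $v_s$, since $U$ is increasing. There $V_x=-U_x<0$ and $V+U\le\Delta V$. Using Eq.~\eqref{eq:Ubound},
\begin{equation}
\Delta V\ge U+\frac{2U_x^2}\lambda\ge\frac{cT^4}{y^2}\left[1-(1+z)e^{-z}+\frac\xi2e^{-2z}\right],\qquad\xi=\frac{cy^2}\lambda\;.
\end{equation}
The bracket has derivative $e^{-2z}(ze^z-\xi)$, so it is smallest at $z=W$, where $We^W=\xi$. Thus $\Delta V\ge c^2T^4\varphi^2/2\lambda$, with
\begin{equation}
\varphi(\xi)^2=\frac2\xi\left[1-\left(1+\frac W2\right)e^{-W}\right].
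\end{equation}
The function $\varphi$ decreases from $\varphi(0)=1$, because the bracket divided by $\xi$ is non-increasing in $\xi$ at each $z$. Inserting this in Eq.~\eqref{eq:muDV} gives our second bound,
\begin{equation}\label{eq:II}
\boxed{\;\mu\ge\frac{2\pi c}\lambda\,\B\!\left(\frac\lambda{g^2}\right)\varphi\!\left(\frac{cy^2}\lambda\right)T_c^2\;.}
\end{equation}
It applies however weak the transition is. For example, if $\lambda_V\le g^2\le1$, then Eq.~\eqref{eq:min} and $\lambda=g^2$ give $\mu\ge(\pi/3)\varphi(1/6)\,T_c^2\ge0.97\,T_c^2$.

The coefficient in Eq.~\eqref{eq:II} is optimal. Take a quartic potential and $U_{\rm rest}=0$. Since $h(z)\le h(0)$, the origin can be a minimum at $T_c$ only if $\lambda v_s^2/4\le c_0T_c^2/2$, where $c_0=\sum_iy_i^2/12$. The unit string then obeys
\begin{equation}\label{eq:upper}
\mu\le\frac{2\pi c_0}{\lambda}\,\B(\lambda/g^2)\,T_c^2\;.
\end{equation}
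When $g^2$, $\lambda$ and $y_i^2$ go to zero at fixed ratios, with $M_i/T_c\to0$, we have $c/c_0\to1$ and $\varphi\to1$. The two bounds then coincide.

In the same weak-coupling limit, a renormalizable model has $\lambda_V\to\lambda_S$. We may count all three gauge polarizations and the two components of $S$, the latter with $y_i^2=3\lambda_S/2$ and $\lambda_S/2$. Then $c\to g^2/4+\lambda_S/6$, and
\begin{equation}\label{eq:weak}
\frac\mu{T_c^2}\ge\pi\,\B(\eta)\,\frac{2\eta+3}{6\eta}\ge
\begin{cases}1.87&\text{for all }\eta\;,\\ 3.06&\text{for }\eta\le2/3\;.\end{cases}
\end{equation}
For $\eta\le1$ the middle expression is decreasing, since $d\ln\B/d\ln\eta=b/\B\le1/2<3/(2\eta+3)$. With $\B_1(2/3)=0.900$ this gives the second line. For $\eta\ge1$ we replace $\B$ by $\B_2$. The derivative then has the sign of $(2\eta+3)u_\eta^2/2-3\B_2$, which is negative for $\eta\le3/2$ and increasing beyond. There is thus a single minimum, $1.873$ at $\eta\simeq5.9$.

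The second line of Eq.~\eqref{eq:weak} covers the FOPTs of the minimal model, for which lattice studies find a first-order transition when $\eta<0.58\pm0.06$~\cite{Mo}. At $\eta=0.58$ and weak coupling, Eq.~\eqref{eq:upper} with $\B\le0.927$ gives $\mu\le3.5\,T_c^2$, a factor of four below Eq.~\eqref{eq:est}.

Finally, Eqs.~\eqref{eq:alpha} and \eqref{eq:muDV} give the bound suited to supercooled transitions,
\begin{equation}\label{eq:III}
\boxed{\;\mu\ge50.9\,\frac{\B(\lambda/g^2)}{\sqrt\lambda}\left(\frac{g_*}{100}\right)^{1/2}\sqrt\alpha\;T_n^2\;.}
\end{equation}

\section{Gravitational waves}
\label{sec:gw}

We now combine the bounds with the standard descriptions of the two GW sources. The results of this section depend on those descriptions, while the bounds of Section~\ref{sec:tension} do not.

\subsection{GWs from FOPT}

For sound waves we use the same fit as Ref.~\cite{ZhouBian}. Its peak amplitude and frequency are~\cite{Caprini,Ellis}
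\begin{align}
h^2\Omega_{\rm sw}&=2.65\times10^{-6}\,(H_*\tau_{\rm sw})\,\frac{v_bH_*}\beta\,K^2\left(\frac{100}{g_*}\right)^{1/3},\\
f_{\rm sw}&=1.9\times10^{-7}~{\rm Hz}\;\frac\beta{v_bH_*}\,\frac{T_*}{\rm GeV}\left(\frac{g_*}{100}\right)^{1/6}.
\end{align}
Here $h$ is the reduced Hubble constant, $v_b$ is the wall velocity, $\beta^{-1}$ is the duration of the transition, and $K\le\alpha/(1+\alpha)$ is the kinetic energy fraction. The lifetime of the source obeys $H_*\tau_{\rm sw}\le(8\pi)^{1/3}(v_bH_*/\beta)/\sqrt{3K/4}$. Both $\beta$ and $v_b$ cancel in the product
\begin{equation}
f_{\rm sw}^2\,h^2\Omega_{\rm sw}\le3.24\times10^{-19}~{\rm Hz}^2\;K^{3/2}\,(T_*/{\rm GeV})^2\;.
\end{equation}
The temperature after the transition satisfies $T_*^4\le(1+\alpha)T_n^4$, so $KT_*^4\le30\Delta V/\pi^2g_*$. Eliminating $\Delta V$ with Eq.~\eqref{eq:muDV} relates the two signals:
\begin{equation}\label{eq:two}
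h^2\Omega_{\rm sw}\le0.95\,K\left(\frac{100}{g_*}\right)^{1/2}\frac{\sqrt\lambda}{\B(\lambda/g^2)}\;G\mu\left(\frac{1~{\rm GHz}}{f_{\rm sw}}\right)^2.
\end{equation}
A limit on strings thus also limits the high-frequency peak of the transition that produced them.

\subsection{GWs from cosmic strings}

Like Ref.~\cite{ZhouBian}, we assume that the strings are stable, form after primordial inflation, and reach Nambu--Goto scaling with a single tension. We also assume a standard expansion history while the relevant loops form and decay.

In the radiation era the density of loops of length $\ell$ is $A\,t^{-3/2}(\ell+\Gamma G\mu t)^{-5/2}$, and each loop radiates the power $\Gamma G\mu^2$~\cite{BOS,Auclair}. The parameters of Ref.~\cite{ZhouBian} correspond to $A=0.17$ and $\Gamma=50$. The resulting plateau is~\cite{Auclair,SchmitzSchroeder}
\begin{equation}
h^2\Omega_{\rm pl}=\frac{128\pi}9\,A\,\mathcal G\,h^2\Omega_r\sqrt{\frac{G\mu}\Gamma}\;,
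\end{equation}
where $h^2\Omega_r=4.15\times10^{-5}$, and $\mathcal G\gtrsim0.39$ accounts for the changing Standard Model degrees of freedom. Each of our bounds has the form $\mu\ge R\,T_n^2$, and therefore implies
\begin{equation}\label{eq:floor}
G\mu\ge6.7\times10^{-17}R\left(\frac{T_n}{10^{11}~{\rm GeV}}\right)^2,\qquad
h^2\Omega_{\rm pl}\ge1.4\times10^{-13}\sqrt R\;\frac{T_n}{10^{11}~{\rm GeV}}\;.
\end{equation}

A detector need not lie on the plateau, so for sensitivities we use published analyses of the full spectrum. According to Ref.~\cite{LISA2}, LISA reconstructs the tension to better than $100\%$ for $G\mu\ge2.1\times10^{-17}$ without foregrounds, and for $G\mu\ge7.2\times10^{-15}$ with the fiducial foregrounds. The PTA limit for the same template is $G\mu\lesssim1.9\times10^{-10}$~\cite{NGnew,LISA2}. A search sensitive to $G\mu\ge(G\mu)_{\rm th}$ tests every transition with
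\begin{equation}\label{eq:Tth}
T_n\ge T_{\rm th}=1.221\times10^{19}~{\rm GeV}\,\sqrt{(G\mu)_{\rm th}/R}\;.
\end{equation}

\subsection{Numerical results}

\begin{table}[htp]
\begin{center}
\footnotesize
\begin{tabular}{lcccccc}
\hline
Class of transitions & ~Eq.~ & $R$ & $G\mu=10^{-18}$ & LISA & LISA+fg & PTA\\
\hline
$v_c\ge T_c$, $g\le1$ & \eqref{eq:I} & 2.23 & $8.2\times10^{9}$ & ~$3.8\times10^{10}$~ & ~$7.0\times10^{11}$~ & ~$1.2\times10^{14}$\\
$v_c\ge10\,T_c$, $g\le0.1$ & \eqref{eq:I} & 104 & $1.2\times10^{9}$ & $5.5\times10^{9}$ & $1.1\times10^{11}$ & $1.7\times10^{13}$\\
$v_c\ge100\,T_c$, $g\le0.01$ & \eqref{eq:I} & 6460 & $1.6\times10^{8}$ & $7.0\times10^{8}$ & $1.3\times10^{10}$ & $2.1\times10^{12}$\\
$\lambda_V\le g^2\le1$ & \eqref{eq:II} & 0.97 & $1.3\times10^{10}$ & $5.7\times10^{10}$ & $1.1\times10^{12}$ & $1.8\times10^{14}$\\
Weak coupling, any $\eta$ & \eqref{eq:weak} & 1.87 & $9.0\times10^{9}$ & $4.1\times10^{10}$ & $7.6\times10^{11}$ & $1.3\times10^{14}$\\
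Weak coupling, $\eta\le2/3$ & \eqref{eq:weak} & 3.06 & $7.0\times10^{9}$ & $3.2\times10^{10}$ & $6.0\times10^{11}$ & $9.7\times10^{13}$\\
$\alpha\ge1$, $\lambda_V\le g^2\le1$ & \eqref{eq:III} & 50.9 & $1.8\times10^{9}$ & $7.9\times10^{9}$ & $1.5\times10^{11}$ & $2.4\times10^{13}$\\
\hline
\end{tabular}
\caption{The lower bound $R$ on $\mu/T_n^2$, and the thresholds $T_{\rm th}$ in GeV, rounded up. The value $G\mu=10^{-18}$ is the future sensitivity assumed in Ref.~\cite{ZhouBian}, and ``fg'' denotes foregrounds. Temperatures above the last column are already excluded. The last row assumes $g_*\ge100$.}
\label{tab}
\end{center}
\end{table}

Table~\ref{tab} evaluates Eq.~\eqref{eq:Tth} for several classes of transitions. All entries follow from the closed formulas above, without a parameter scan. The first three rows use $\B_1=0.712$, $0.332$ and $0.2058$, at $\eta=0.245$, $2.45\times10^{-3}$ and $2.45\times10^{-5}$. In the third row the tension exceeds the estimate \eqref{eq:est} by a factor of more than 400.

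The range quoted in Ref.~\cite{ZhouBian} changes at both ends. Its upper end, $10^{11}$~GeV, was inferred from Eq.~\eqref{eq:est} and the formation condition $\sqrt{\rho_{\rm tot}}=\mu$. In the radiation era both sides of that condition are quadratic in the temperature, so it does not select a scale. The upper end is set by pulsar timing instead, and the last column gives a limit that holds throughout each class.

The lower end depends on the strength. For $\lambda_V\le g^2$ and $g_*\ge100$, Eq.~\eqref{eq:III} shows that LISA without foregrounds tests all transitions with
\begin{equation}
T_n\ge7.9\times10^9~{\rm GeV}\;\sqrt g\;\alpha^{-1/4}\;.
\end{equation}
Flatter potentials lower the threshold further. The classically conformal potential has $\lambda=3g^4/8\pi^2$. For $g=0.5$ this gives $\B_1=0.399$ and $R=417\sqrt\alpha$, so that $T_{\rm th}=2.8\times10^9\,\alpha^{-1/4}$~GeV. This is below $10^8$~GeV once $\alpha\ge10^6$.

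The PTA limit can also be inserted in Eq.~\eqref{eq:two}. For $\lambda_V\le g^2$ and $g_*\ge100$ it gives $h^2\Omega_{\rm sw}\lesssim1.8\times10^{-10}\,g\,(1~{\rm GHz}/f_{\rm sw})^2$, whatever the duration of the transition and the wall velocity.

\section{Conclusions and discussions}
\label{sec:con}

We have shown that the temperature of a $U(1)'$-breaking phase transition sets a minimum tension for the strings it produces. For a FOPT, the coexistence of the two phases bounds the zero-temperature potential from below, and this gives $\mu\ge2.23\,T_n^2$ whenever $v_c\ge T_c$ and $g\le1$. Weak transitions obey Eq.~\eqref{eq:II}, whose coefficient is optimal, and supercooled ones obey Eq.~\eqref{eq:III}. A null result at LISA would thus exclude all strong transitions in this class above $3.8\times10^{10}$~GeV, or $7.0\times10^{11}$~GeV with foregrounds, without reference to the scalar potential. A detection would give an upper limit on $T_n$, although it would not by itself establish the order of the transition.

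The tension bounds use the one-loop thermal potential, with its usual gauge and scheme uncertainties, and canonical kinetic terms. They assume that one field acquires an expectation value and that Eq.~\eqref{eq:assume} holds. Negative portal couplings, which can keep the symmetry broken at high temperature, fall outside this class.

The GW thresholds assume in addition a stable Nambu--Goto network. They would rise if loops lost most of their energy to particles, as Abelian Higgs simulations suggest~\cite{Hindmarsh}, and the PTA limit need not apply to metastable strings. Type-I strings can also bind into strings of higher winding number~\cite{Cui}, which we have not modeled. The tension bounds hold for every winding number and do not depend on the network. For a different network model, only $(G\mu)_{\rm th}$ in Eq.~\eqref{eq:Tth} has to be replaced.

\end{document}
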